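\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{propsec}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb R)}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the Dimension of the Spectrum of\\ Weakly Coupled Sturmian Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Luna's theorem that the spectrum of a Sturmian
Hamiltonian of bounded type has Hausdorff dimension converging to one in the
weak coupling limit. The proof uses rotation numbers of transfer matrices in
place of hyperbolic dynamics. It applies to every irrational frequency and
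gives an explicit bound that is independent of the frequency.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a coupling constant $\lambda>0$, an irrational frequency
$\alpha\in(0,1)$ and a phase $\omega\in\R/\Z$, the \textit{Sturmian
Hamiltonian} acts on $\ell^2(\Z)$ by
$$[H_{\lambda,\alpha,\omega}u](n)=u(n+1)+u(n-1)
+\lambda\chi_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\,u(n).$$
These operators are standard models of one-dimensional quasicrystals; see
\cite{DF} for an account of their theory. By \cite{BIST}, the spectrum is a
Cantor set of Lebesgue measure zero that does not depend on $\omega$. We call
it $\sigma_{\lambda,\alpha}$. At $\lambda=0$ the spectrum is the interval
$[-2,2]$, which suggests that
\begin{equation}\label{limit}
\lim_{\lambda\to0}\dim_H(\sigma_{\lambda,\alpha})=1.
\end{equation}
Luna \cite{Lu} established (\ref{limit}) when $\alpha$ is of bounded type,
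meaning that its partial quotients are bounded, and stated the expectation
that it holds for all irrational $\alpha$. We prove the following.

\begin{theorem}\label{main}
For every irrational $\alpha\in(0,1)$ and every $\lambda\in(0,10^{-5}]$,
$$\dim_H(\sigma_{\lambda,\alpha})\geq 1-\frac{8}{\log(1/\lambda)}.$$
In particular, (\ref{limit}) holds for all irrational $\alpha\in(0,1)$,
uniformly in $\alpha$.
\end{theorem}

The first instance of (\ref{limit}), for $\alpha=\frac{\sqrt5-1}{2}$, is due
to Damanik and Gorodetski \cite{DG}. Mei \cite{M} extended it to eventually
periodic continued fractions. These two papers and \cite{Lu} all estimate the
thickness of a Cantor set through the hyperbolicity of trace maps on a cubic
surface. For bounded type, this calls for non-stationary stable manifolds,
dynamical rectangles around the singularities of the limiting surface, and a
non-stationary distortion theorem. None of these is needed below. We are not
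aware of an earlier proof of (\ref{limit}) for unbounded partial quotients.

At large coupling, the dimension has been studied through nested bands of
periodic approximants, a method that goes back to Raymond \cite{Ra}; see
\cite{LW,FLW,LQW}. We also work with nested pieces of bands. We pass many
levels at once and keep a fixed proportion of the new bands, so that each long
step costs only a constant factor. Liu and Lv \cite{LL} recently used a scheme
of this kind, with different estimates, for the Thue--Morse Hamiltonian.

\subsection{Background Material}\label{background}

From now on $\omega=0$, $\alpha=[a_1,a_2,\dots]$ and
$v(n):=\chi_{[1-\alpha,1)}(n\alpha \bmod 1)$. The denominators of $\alpha$ are
$$q_{-1}=0,\qquad q_0=1,\qquad q_{k+1}=a_{k+1}q_k+q_{k-1},$$
and its \textit{standard words} are
$$w_0=0,\qquad w_1=0^{a_1-1}1,\qquad w_{k+1}=w_k^{a_{k+1}}w_{k-1}\quad(k\geq1).$$
It is classical that $w_k=v(1)v(2)\cdots v(q_k)$ for $k\geq1$ (see \cite{BIST}
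or Chapter 2 of \cite{Lo}). For $E\in\R$, define matrices in $\SL$ by
\begin{equation}\label{recursion}
M_{-1}=\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix},\quad
M_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\quad
M_{k+1}=M_{k-1}M_k^{a_{k+1}}\quad(k\geq0).
\end{equation}
For $k\geq 0$, $M_k$ is the transfer matrix across $w_k$. That is, it is the
product, from right to left, of the matrices
$\left(\begin{smallmatrix}E-\lambda x&-1\\1&0\end{smallmatrix}\right)$ as $x$
runs through the letters of $w_k$. We put $t_k(E):=\tr M_k$.

We use two textbook facts about Schr\"odinger operators (see Chapters 7 and 2
of \cite{T}, respectively).
\begin{itemize}
\item[(S1)] For $k\geq0$, the function $t_k$ is the discriminant of a periodic
operator. Hence it is a real polynomial of degree $q_k$ with only real zeros,
and $t_k'(E)\neq0$ whenever $|t_k(E)|<2$.
\item[(S2)] If $E\notin\sigma_{\lambda,\alpha}$, then the difference equation
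$H_{\lambda,\alpha,0}u=Eu$ has a nonzero solution that is square summable at
$+\infty$.
\end{itemize}

The smallness of $\lambda$ enters through the identity
\begin{equation}\label{invariant}
\det(M_kM_{k-1}-M_{k-1}M_k)=-\lambda^2\qquad(k\geq0),
\end{equation}
which is a form of the well-known trace map invariant \cite{KKT,S,BIST}. For
$k=0$ the matrix in question is
$\left(\begin{smallmatrix}\lambda&-\lambda E\\0&-\lambda\end{smallmatrix}\right)$.
By (\ref{recursion}), replacing $k$ with $k+1$ multiplies it on the right by
$-M_k^{a_{k+1}}$, which has determinant one. This proves (\ref{invariant}).

\subsection{Approach and Outline of Paper}

Consider the set
$$\mathcal E_{\lambda,\alpha}:=\{E\in\R : |t_k(E)|\leq1
\text{ for infinitely many } k\}.$$
A standard argument shows that it lies in the spectrum, so our task is to prove

\begin{theorem}\label{intermediate}
For every irrational $\alpha\in(0,1)$ and every $\lambda\in(0,10^{-5}]$, we
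have $\dim_H(\mathcal E_{\lambda,\alpha})\geq1-8/\log(1/\lambda)$.
\end{theorem}

Where $|t_k|\leq 1$, the matrix $M_k$ is conjugate to a rotation by an angle
$\theta_k$ that stays away from $\pi\Z$. By (\ref{invariant}), the same
conjugacy makes $M_{k-1}$ almost a rotation. Angles therefore almost add, and
$\theta_m$ is close to $r\theta_k$, where $r=q_m/q_k$, even for certain $m$
with $r$ large. Consequently, an interval on which $t_k$ runs through $[-1,1]$
contains about $r/3$ intervals on which $t_m$ does so. Each of them has
relative length at least a constant times $1/r$, because $t_k$ has only real
zeros. Iterating gives a set of dimension close to one.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{circle} defines the angles $\theta_k$ and shows that they
almost add.
\item Section \ref{estimates} bounds the distortion of $\theta_k$ and
constructs the nested intervals.
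\item Section \ref{conclusion} deduces Theorems \ref{intermediate} and
\ref{main}.
\item Appendix \ref{appendix} contains two elementary facts about the sequences
$(q_k)$ and $(w_k)$.
\end{itemize}
The length of an interval $I$ is written $|I|$.

\section{Transfer Matrices as Circle Homeomorphisms}\label{circle}

\subsection{Rotation Numbers}

Identify $\R^2$ with $\mathbb C$. A matrix $M\in\SL$ acts on the unit circle by
$z\mapsto Mz/|Mz|$. A \textit{lift} of $M$ is a homeomorphism $F:\R\to\R$ with
$e^{iF(x)}=Me^{ix}/|Me^{ix}|$. Its \textit{rotation number} is the real number
$$\tau(F):=\lim_{n\to\infty}\frac{F^n(x)-x}{n},$$
which does not depend on $x$. The rotation number is continuous in $F$ for the
uniform topology, is unchanged when $F$ is conjugated by a lift of another
matrix, and lies between the minimum and the maximum of $F(x)-x$ (see Section
11.1 of \cite{KH}).

If $|\tr M|\geq2$, then $M$ has a real eigenvector, so $F^2(x)-x\in2\pi\Z$ for
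some $x$, and $\tau(F)\in\pi\Z$. If $|\tr M|<2$, then $M$ is conjugate in $\SL$
to a rotation. The corresponding conjugate of $F$ is a translation, necessarily
by $\tau(F)$, and so $\tr M=2\cos\tau(F)$.

Let $F_{-1}$ be the lift of $M_{-1}$ that fixes $0$. Let $F_0$ be the lift of
$M_0$ that depends continuously on $E$ and equals $x\mapsto x+\frac\pi2$ at
$E=0$. For $k\geq0$, the map
\begin{equation}\label{lifts}
F_{k+1}:=F_{k-1}\circ F_k^{a_{k+1}}
\end{equation}
is a lift of $M_{k+1}$. We define
$$\theta_k(E):=\tau(F_k),\qquad k\geq-1.$$
Up to normalization, $\theta_k$ is the usual rotation number of the $k$th
periodic approximant, in the spirit of \cite{JM}. Each $\theta_k$ is continuous
in $E$, and $t_k=2\cos\theta_k$ wherever $\sin\theta_k\neq0$. Moreover,
$\theta_{-1}=0$, and $\theta_0(E)=\arccos(E/2)$ for $|E|<2$.

\subsection{Almost Additivity for Small $\lambda$}

\begin{lemma}\label{additive}
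Let $k\geq0$ and $E\in\R$ be such that $\sin\theta_k\neq0$. If $F$ is a
composition, in any order, of $A$ copies of $F_k$ and $B$ copies of $F_{k-1}$,
then
$$|\tau(F)-A\theta_k-B\theta_{k-1}|\leq\frac{\lambda B}{|\sin\theta_k|}.$$
\end{lemma}

\begin{proof}
Simultaneous conjugation preserves rotation numbers and (\ref{invariant}). We
may thus assume that $M_kz=e^{i\theta_k}z$ and $F_k(x)=x+\theta_k$. Write
$$M_{k-1}z=\xi z+\zeta\bar z,\qquad |\xi|^2-|\zeta|^2=\det M_{k-1}=1.$$
Then $M_kM_{k-1}-M_{k-1}M_k$ is the map
$z\mapsto2i\zeta\sin(\theta_k)\,\bar z$, whose determinant is
$-4|\zeta|^2\sin^2\theta_k$. By (\ref{invariant}),
$2|\zeta|=\lambda/|\sin\theta_k|$.

Since $M_{k-1}e^{ix}=\xi e^{ix}\big(1+\frac\zeta\xi e^{-2ix}\big)$, there is a
constant $c$ such that
$$F_{k-1}(x)-x=c+\operatorname{Arg}\Big(1+\frac\zeta\xi e^{-2ix}\Big).$$
The last term has modulus at most
$\arcsin|\zeta/\xi|=\arctan|\zeta|\leq|\zeta|$. As $\theta_{k-1}$ lies between
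the extreme values of $F_{k-1}(x)-x$, we get
$|F_{k-1}(x)-x-\theta_{k-1}|\leq2|\zeta|$ for all $x$. Adding up the
displacements of the factors of $F$ gives
$$|F(x)-x-A\theta_k-B\theta_{k-1}|\leq2|\zeta|B$$
for all $x$, and the same bound follows for $\tau(F)$.
\end{proof}

If there were no coupling, $\theta_k$ would be proportional to $q_k$. We
measure the failure of this proportionality by
$$d_k:=\theta_{k-1}-\frac{q_{k-1}}{q_k}\theta_k,\qquad k\geq0.$$
Note that $d_0=0$.

\begin{lemma}\label{comparison}
Let $R\geq1$, let $0\leq k\leq m$ satisfy $q_m\leq Rq_{k+1}$, and put
$r=q_m/q_k$. At every $E$ where $|\sin\theta_k|\geq\frac14$, we have
$$|\theta_m-r\theta_k|\leq R\,(|d_k|+4\lambda)
\qquad\text{and}\qquad
|d_m|\leq\frac{|d_k|}{r}+8\lambda R.$$
\end{lemma}

\begin{proof}
By (\ref{lifts}), each $F_j$ with $j\geq k-1$ is a composition of $A_j$ copies
of $F_k$ and $B_j$ copies of $F_{k-1}$, where $q_j=A_jq_k+B_jq_{k-1}$ and
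$$B_{k-1}=1,\qquad B_k=0,\qquad B_{j+1}=a_{j+1}B_j+B_{j-1}\quad(j\geq k).$$
This is the recursion that the $q_j$ satisfy. Hence, for all $j\geq k$,
$$B_j\leq\frac{q_j}{q_{k+1}}\qquad\text{and}\qquad
|B_{j-1}q_j-B_jq_{j-1}|=q_k,$$
by induction from $j=k,k+1$ and from $j=k$, respectively. In particular,
$B_{m-1}\leq R$ and $B_m\leq R$. For $j\in\{m-1,m\}$, Lemma \ref{additive} now
gives
$$\theta_j=A_j\theta_k+B_j\theta_{k-1}+e_j
=\frac{q_j}{q_k}\theta_k+B_jd_k+e_j,\qquad|e_j|\leq4\lambda R.$$
The case $j=m$ yields the first inequality. The two cases together give
$$d_m=\frac{B_{m-1}q_m-B_mq_{m-1}}{q_m}\,d_k+e_{m-1}-\frac{q_{m-1}}{q_m}e_m,$$
which yields the second.
\end{proof}

\section{Main Estimates and Nested Intervals}\label{estimates}

\subsection{Distortion in the Middle of a Band}

A \textit{window} is an interval
$\left[\frac\pi3,\frac{2\pi}3\right]+j\pi$ with $j\in\Z$. When $\theta_k(E)$
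belongs to a window, we have $|\sin\theta_k(E)|\geq\frac{\sqrt3}2$ and
$|t_k(E)|\leq1$.

The next lemma combines two known facts. A polynomial with only real zeros is
log-concave in modulus between its zeros, and a log-concave density is a
concave function of its own distribution function (see \cite{B}).

\begin{lemma}\label{distortion}
Let $k\geq0$, and let $I$ be a compact interval such that $\theta_k(I)$ is a
window. Then
$$|\theta_k(E)-\theta_k(E')|\leq\frac{4|E-E'|}{|I|}
\qquad\text{for all }E,E'\in I.$$
\end{lemma}

\begin{proof}
Let $\tilde I$ be the component of $\{|t_k|<2\}$ that contains $I$. By (S1), we
can choose $t=\pm t_k$ so that $t:\tilde I\to(-2,2)$ is an increasing
diffeomorphism. It maps $I$ onto $[-1,1]$. By (S1) and Rolle's theorem, all the
zeros $c_i$ of $t'$ are real, and they lie outside $\tilde I$. Therefore
$$\frac{t''(E)}{t'(E)}=\sum_i\frac1{E-c_i}$$
is nonincreasing on $\tilde I$. The positive function $g:=t'\circ t^{-1}$ on
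$(-2,2)$ has derivative $(t''/t')\circ t^{-1}$, so it is concave. It follows
that
$$g(y_2)\geq\frac{2-y_2}{2-y_1}\,g(y_1)\geq\frac13g(y_1)
\qquad\text{for }-1\leq y_1\leq y_2\leq1,$$
and by symmetry $g(y_1)\geq\frac13g(y_2)$. Thus
$\max_It'\leq3\min_It'\leq6/|I|$. Since $t_k=2\cos\theta_k$ on $I$, we obtain
there
$$|\theta_k'|=\frac{t'}{2|\sin\theta_k|}\leq\frac{6}{\sqrt3\,|I|}
\leq\frac4{|I|}.\qedhere$$
\end{proof}

\subsection{Choice of Constants}

Fix $\lambda\in(0,10^{-5}]$ and set
$$R:=\frac1{10\sqrt\lambda},\qquad\text{so that}\qquad
R>30\quad\text{and}\quad20\lambda R^2=\frac15.$$
Proposition \ref{scales} provides indices $0\leq k_0<k_1<\cdots$ with
\begin{equation}\label{levels}
q_{k_0}<R\qquad\text{and}\qquad Rq_{k_n}\leq q_{k_{n+1}}<Rq_{k_n+1}
\quad(n\geq0).
\end{equation}
We write $r_n:=q_{k_{n+1}}/q_{k_n}$, so that $r_n\geq R$.

\begin{definition}
A compact interval $I$ is \textit{admissible of generation} $n$ if
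$\theta_{k_n}(I)$ is a window and $|d_{k_n}|\leq16\lambda R$ on $I$.
\end{definition}

\subsection{Interval Construction}

We will use the following consequence of the intermediate value theorem. If the
image of an interval under a continuous function contains a window, then some
compact subinterval is mapped exactly onto that window.

\begin{lemma}\label{base}
There is an admissible interval of generation $0$.
\end{lemma}

\begin{proof}
Put $m=k_0$ and
$J=\left\{2\cos\phi:\frac\pi{12}\leq\phi\leq\frac{11\pi}{12}\right\}$. On $J$
we have $\sin\theta_0>\frac14$. Since $d_0=0$ and $q_m<R\leq Rq_1$, Lemma
\ref{comparison} with $k=0$ shows that on $J$,
$$|\theta_m-q_m\theta_0|\leq4\lambda R\leq\tfrac15
\qquad\text{and}\qquad|d_m|\leq8\lambda R.$$
Thus $\theta_m(J)$ contains
$\left[\frac{\pi}{12}q_m+\frac15,\frac{11\pi}{12}q_m-\frac15\right]$. If
$q_m=1$, this interval contains $\left[\frac\pi3,\frac{2\pi}3\right]$. If
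$q_m\geq2$, it is longer than $\frac{4\pi}3$, so again it contains a window.
\end{proof}

\begin{lemma}\label{step}
Every admissible interval $I$ of generation $n$ contains a finite family of at
least $r_n/4$ admissible intervals of generation $n+1$ whose lengths and mutual
distances are all at least $|I|/(7r_n)$.
\end{lemma}

\begin{proof}
Put $k=k_n$, $m=k_{n+1}$ and $r=r_n$. By (\ref{levels}), Lemma \ref{comparison}
applies at every point of $I$. It gives
\begin{equation}\label{affine}
|\theta_m-r\theta_k|\leq R(16\lambda R+4\lambda)\leq20\lambda R^2=\tfrac15
\end{equation}
and $|d_m|\leq16\lambda+8\lambda R\leq16\lambda R$.

By (\ref{affine}), the interval $\theta_m(I)$ has length
$\ell\geq\frac{\pi r}3-\frac25$. The number of windows that it contains is at
least
$$\frac\ell\pi-\frac43\geq\frac r3-\frac32\geq\frac r4.$$
For each of these windows, choose one compact subinterval of $I$ that
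$\theta_m$ maps onto it. The chosen intervals are admissible of generation
$n+1$.

Suppose that $E,E'\in I$ and $|\theta_m(E)-\theta_m(E')|\geq\frac\pi3$. Lemma
\ref{distortion} and (\ref{affine}) give
$$\frac{4r|E-E'|}{|I|}\geq r|\theta_k(E)-\theta_k(E')|
\geq\frac\pi3-\frac25>\frac47,$$
so $|E-E'|\geq|I|/(7r)$. Each window has length $\frac\pi3$, and distinct
windows are at least $\frac{2\pi}3$ apart. This proves the bounds on both the
lengths and the distances.
\end{proof}

\section{Concluding the Proofs}\label{conclusion}

The first proof is the usual mass distribution argument; compare Example 4.6 in
\cite{F}.

\begin{proof}[Proof of Theorem \ref{intermediate}.]
Start with an interval $I_0$ from Lemma \ref{base} and apply Lemma \ref{step}
repeatedly. We call the intervals selected inside $I$ its \textit{children}.
Let $K$ be the set of points that belong to a selected interval of every
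generation. On $K$ we have $|t_{k_n}|\leq1$ for all $n$, so
$K\subset\mathcal E_{\lambda,\alpha}$.

Let $\mu$ be the probability measure on $K$ that divides the mass of each
selected interval equally among its children. A child $J$ of an interval $I$ of
generation $n$ satisfies $\mu(J)\leq4\mu(I)/r_n$ and $|J|\geq|I|/(7r_n)$. By
induction, every selected interval $I$ of generation $n$ satisfies
\begin{equation}\label{mass}
\mu(I)\leq\left(\frac4R\right)^n\qquad\text{and}\qquad
\frac{\mu(I)}{|I|}\leq\frac{28^n}{|I_0|}.
\end{equation}

Let $U$ be an interval with $\mu(U)>0$. By (\ref{mass}), there is a last
generation $n$ in which $U\cap K$ lies in a single selected interval $I$. Then
$\mu(U)\leq(4/R)^n$. Also, $U$ meets $p\geq2$ children of $I$, so
$$|U|\geq\frac{(p-1)|I|}{7r_n}\geq\frac{p|I|}{14r_n},
\qquad\text{whence}\qquad
\mu(U)\leq\frac{4p\,\mu(I)}{r_n}\leq56\cdot28^n\frac{|U|}{|I_0|}.$$
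The number $s:=1-\frac{\log28}{\log(7R)}\in(0,1)$ satisfies
$28^s(4/R)^{1-s}=1$. Combining the two bounds on $\mu(U)$, we find
$$\mu(U)\leq\left(56\cdot28^n\frac{|U|}{|I_0|}\right)^{s}
\left(\frac4R\right)^{n(1-s)}=\left(\frac{56}{|I_0|}\right)^s|U|^s.$$
So every cover of $K$ by intervals $U_i$ has $\sum_i|U_i|^s\geq(|I_0|/56)^s$,
and $\dim_H(K)\geq s$. Finally, $\log28<3.4$, while for $\lambda\leq10^{-5}$,
$$\log(7R)=\tfrac12\log(1/\lambda)-\log\tfrac{10}7\geq0.46\log(1/\lambda).$$
Hence $s\geq1-8/\log(1/\lambda)$.
\end{proof}

The second proof is the two-block version of Gordon's argument \cite{G}, as
used by S\"ut\H{o} \cite{S}.

\begin{proof}[Proof of Theorem \ref{main}.]
By Theorem \ref{intermediate}, it is enough to show that
$\mathcal E_{\lambda,\alpha}\subset\sigma_{\lambda,\alpha}$. Let
$E\in\mathcal E_{\lambda,\alpha}$, let $u$ be a solution of
$H_{\lambda,\alpha,0}u=Eu$ that tends to zero at $+\infty$, and put
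$\Phi(n)=(u(n+1),u(n))^T$. For $k\geq3$, Proposition \ref{square} gives
$\Phi(q_k)=M_k\Phi(0)$ and $\Phi(2q_k)=M_k^2\Phi(0)$. By the Cayley--Hamilton
theorem,
$$\Phi(0)=t_k(E)\Phi(q_k)-\Phi(2q_k).$$
Letting $k\to\infty$ through indices with $|t_k(E)|\leq1$, we get $\Phi(0)=0$,
and so $u=0$. By (S2), $E\in\sigma_{\lambda,\alpha}$.
\end{proof}

\begin{remark}
No bound on the partial quotients is needed because the error in Lemma
\ref{additive} does not depend on $A$, so a high power of $M_k$ costs nothing.
The rate in Theorem \ref{main} is not sharp in general: for
$\alpha=\frac{\sqrt5-1}2$, the quantity $1-\dim_H(\sigma_{\lambda,\alpha})$ is
of order $\lambda$ by \cite{DG}.
\end{remark}

\appendix

\section{Denominators and Standard Words}\label{appendix}

\begin{propsec}\label{scales}
For every $R>1$, there are indices $0\leq k_0<k_1<\cdots$ that satisfy
(\ref{levels}).
\end{propsec}

\begin{proof}
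If $q_m\geq R$, define the \textit{predecessor} of $m$ to be the largest
$k\geq0$ with $Rq_k\leq q_m$. Then $k<m$ and $Rq_k\leq q_m<Rq_{k+1}$. In
particular, each $k$ is the predecessor of only finitely many indices. Starting
from any $m\geq0$ and taking predecessors, we reach one of the finitely many
indices $k\geq 0$ with $q_k<R$. The nonnegative integers thus form finitely
many rooted trees, in which every vertex has finite degree. One of these trees
is infinite. By K\"onig's lemma, it has an infinite branch $k_0,k_1,\dots$ that
starts at its root.
\end{proof}

\begin{propsec}\label{square}
For $k\geq3$, the sequence $v(1)v(2)\cdots$ begins with $w_kw_k$.
\end{propsec}

\begin{proof}
Recall that $w_j$ is a prefix of $w_{j+1}$ for $j\geq1$. The sequence begins
with $w_{k+2}=w_{k+1}^{a_{k+2}}w_k$, and hence with
$w_{k+1}w_k=w_k^{a_{k+1}}w_{k-1}w_k$. In turn,
$w_{k-1}w_k=w_{k-1}^{a_k}w_{k-1}w_{k-2}$ begins with
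$w_{k-1}^{a_k}w_{k-2}=w_k$.
\end{proof}

\end{document}
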